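\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu_g}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathcal{P}}

\title[A gradient estimate and total $Q$-curvature]
{A gradient estimate and the total $Q$-curvature of open four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Li recently proved that a complete noncompact four-manifold with $Q_g\geq0$ and $R_g\geq0$ which is not Ricci-flat has finite fundamental group and satisfies
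$$|\pi_1(M)|\int_MQ_g\,\mathrm{d}\mu_g\leq8\pi^2,$$
and determined when equality holds. We give a short proof of the whole theorem. The new ingredient is the sharp estimate $|\nabla\log u|^2\leq R_g/6$ for positive solutions of the conformal Laplace equation.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Cohn-Vossen, a complete noncompact surface of nonnegative Gaussian curvature has total curvature at most $2\pi$, and it is diffeomorphic to the plane unless it is flat. In four-dimensional conformal geometry, the place of the Gaussian curvature is taken by Branson's $Q$-curvature
\begin{equation}\label{eq:Q}
Q_g=\frac16\bigl(-\Delta_gR_g-3|\Ric_g|_g^2+R_g^2\bigr).
\end{equation}
Its transformation law involves the Paneitz operator $P_g$:
\begin{equation}\label{eq:law}
Q_{e^{2\sigma}g}e^{4\sigma}=Q_g+P_g\sigma,\qquad
P_g\sigma=\Delta_g^2\sigma-\operatorname{div}_g\Bigl(\frac23R_g\nabla\sigma-2\Ric_g(\nabla\sigma)\Bigr).
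\end{equation}

For closed four-manifolds with $R_g\geq0$, Gursky \cite{Gursky} proved $\int_MQ_g\dmu\leq16\pi^2$. When $R_g>0$, Hang and Yang \cite{HY} expressed the deficit through the Green function $G_p$ of the conformal Laplacian:
\begin{equation}\label{eq:HY}
\int_MQ_g\dmu+\frac12\int_M|\Ric_{G_p^2g}|_g^2\dmu=16\pi^2.
\end{equation}
If the total $Q$-curvature is also positive, then $\pi_1(M)$ is finite by a theorem of Chang-Gursky-Yang \cite{CGY}. For complete conformal metrics on $\mr^4$ with $R_g\geq0$ and integrable $Q$-curvature, Chang-Qing-Yang \cite{CQY} obtained the smaller bound $8\pi^2$; see also \cite{LWX}. Jiang-Li-Wang \cite{JLW} showed that a complete four-manifold with $Q_g\geq1$ and $R_g\geq0$ is compact.

All manifolds below are smooth, connected and without boundary, and \emph{open} means complete and noncompact. The isoperimetric ratio $I_g$ is the infimum of $\Vol_g(\partial\Omega)^{4/3}/\Vol_g(\Omega)$ over smooth bounded domains $\Omega$. Our aim is a short proof of the following theorem of Li \cite[Theorem 1.2]{Li}.

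\begin{theorem}[Li]\label{thm:main}
If an open four-manifold $(M,g)$ has $Q_g\geq0$ and $R_g\geq0$ and is not Ricci-flat, then $\pi_1(M)$ is finite, $Q_g$ is integrable, and
\begin{equation}\label{eq:main}
|\pi_1(M)|\int_MQ_g\dmu\leq8\pi^2.
\end{equation}
Equality holds exactly when $I_g=0$ and $(M,g)$ is isometric to $(\mr^4,e^{2\sigma}|\ud x|^2)$ for a smooth function $\sigma$.
\end{theorem}

The proof in \cite{Li} first extends \eqref{eq:HY} to open manifolds as an inequality. To lower $16\pi^2$ to $8\pi^2$, it solves the Yamabe problem on an exhaustion, proves that the Yamabe invariant is positive, and compares this invariant with the deficit by a level set analysis and Moser iteration. The case $Q_g\equiv0$ and the case of equality need a classification of locally conformally flat manifolds. That classification rests on a spectral splitting theorem and on theorems of Schoen-Yau, Chodosh-Li and Ma-Qing.

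We replace these arguments by using a second solution of the conformal Laplace equation. Since $M$ is noncompact, there is a positive solution without a pole, and we prove the following about it.

\begin{theorem}\label{thm:key}
Let $(M,g)$ be an open four-manifold with $Q_g\geq0$ and $R_g>0$. Every positive solution of $-6\Delta_gu+R_gu=0$ on $M$ satisfies
\begin{equation}\label{eq:gradient}
|\nabla\log u|_g^2\leq\frac{R_g}6.
\end{equation}
Moreover, if $G_p$ is the minimal Green function with any pole $p\in M$, then
\begin{equation}\label{eq:key}
\int_MQ_g\dmu+\frac14\int_M\Bigl(|\Ric_{u^2g}|_g^2+|\Ric_{G_p^2g}|_g^2\Bigr)\dmu\leq8\pi^2.
\end{equation}
\end{theorem}

To get \eqref{eq:key}, we add the identities of type \eqref{eq:HY} for $G_p$ and for $u$. The $Q$-curvature is counted twice and the pole once, which accounts for the factor two. By \eqref{eq:gradient}, the leading terms at infinity add up to something pointwise nonpositive. On the universal cover we may take $u$ invariant under deck transformations, and this controls $\pi_1(M)$. The case of equality is read off from the two Ricci terms.

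Several ingredients come from earlier work, although we include their proofs. From \cite{Li} we take the plan of proving a Hang-Yang-type inequality on the universal cover, the two integral bounds for $G_p$ in \eqref{eq:U}, the estimate and test function of Lemma \ref{lem:slab}, and the final fixed point argument. The curvature inequality in Lemma \ref{lem:bochner} is a variant of \cite[Lemma 1.2]{CGY} and \cite[Lemma 2.1]{JLW}. The gradient estimate follows the tradition of Cheng-Yau \cite{CY} and Li-Yau \cite{LY}, with integration against high powers in place of Laplacian comparison, as in Wang-Zhang \cite{WZ}. The rigidity argument uses a computation of Brinkmann \cite{Brinkmann} and the idea of Schoen-Yau \cite{SY} that Green functions detect injectivity of a developing map. Beyond textbook material, we quote only the known relation between $I_g$ and the total $Q$-curvature on $\mr^4$ (Theorem \ref{thm:iso}). This last step is also done by citation in \cite{Li}.

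Section \ref{sec:green} collects elementary facts about the Green function. We prove \eqref{eq:gradient} in Section \ref{sec:gradient} and \eqref{eq:key} in Section \ref{sec:HY}. Section \ref{sec:pi1} treats the fundamental group. Section \ref{sec:proof} settles the case of equality and gives two examples.

\section{Green function and positive solutions}\label{sec:green}

Derivatives, norms and integrals refer to $g$, and integrals are over $M$, unless we say otherwise. Put $Q=Q_g$ and $J=R_g/6$, and let $E$ be the trace-free Ricci tensor. Then
\begin{equation}\label{eq:QJ}
\Ric_g=E+\frac32Jg,\qquad Q=-\Delta J+\frac32J^2-\frac12|E|^2.
\end{equation}
In Sections \ref{sec:green}--\ref{sec:pi1}, $(M,g)$ is an open four-manifold with $Q\geq0$ and $J>0$. In particular $\Delta J\leq\frac32J^2$.

We normalize the conformal Laplacian as $L=-\Delta+J$. If $f>0$ solves $Lf=0$ on an open set, then $f^2g$ is scalar-flat there, and
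\begin{equation}\label{eq:log}
\Delta\log f=J-|\nabla\log f|^2.
\end{equation}

Fix $p\in M$ and a small closed geodesic ball $K$ about $p$. Exhaust $M$ by smooth bounded connected domains $\Omega_j\supset K$, and let $G_j$ solve $LG_j=\delta_p$ in $\Omega_j$ with zero boundary values. The $G_j$ increase with $j$, and $\int_{\Omega_j}JG_j\leq1$ by the divergence theorem. By Harnack's inequality they converge, smoothly away from $p$, to the minimal Green function $G=G_p$. It satisfies
\begin{equation}\label{eq:mass}
G_p(q)=G_q(p),\qquad\int JG_p\leq1.
\end{equation}
Like every fundamental solution of $L$, it has the standard local behavior
\begin{equation}\label{eq:pole}
s^2G(\exp_p(sz))\longrightarrow\frac1{4\pi^2|z|^2}
\quad\text{in }C^2_{\mathrm{loc}}(\mr^4\setminus\{0\})\text{ as }s\to0.
\end{equation}

Let $\PP(M)$ be the set of positive solutions of $Lu=0$ on all of $M$. If $q_i\to\infty$, then Harnack's inequality shows that a subsequence of $G_{q_i}/G_{q_i}(p)$ converges to an element of $\PP(M)$. Thus $\PP(M)\neq\emptyset$.

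Fix a smooth positive function $U$ on $M$ with $U=G$ outside $K$. It will serve as a weight. Constants $C$ may depend on these fixed data and on a chosen $u\in\PP(M)$, but not on the parameters of exhaustions and cutoffs.

\begin{lemma}\label{lem:weight}
We have
\begin{equation}\label{eq:U}
U^2\leq CJ,\qquad\int J^2U^2<\infty,\qquad\int|\nabla U|^2<\infty.
\end{equation}
Moreover, $\int|\nabla\log u|^2U^2<\infty$ for every $u\in\PP(M)$.
\end{lemma}

\begin{proof}
It suffices to work outside $K$. From $\Delta J\leq\frac32J^2$ we get $L\sqrt J\geq\frac14J^{3/2}>0$. The maximum principle on $\Omega_j\setminus K$ gives $G_j\leq C\sqrt J$, and the first bound follows.

Since $\Delta(G_j^2)\geq2JG_j^2$ away from $p$,
\[
\frac12\int_{\Omega_j\setminus K}J^2G_j^2
\leq\int_{\Omega_j\setminus K}\bigl(J\Delta(G_j^2)-G_j^2\Delta J\bigr)\leq C.
\]
The last step is Green's formula: $G_j^2$ and its gradient vanish on $\partial\Omega_j$, and the boundary term on $\partial K$ converges. This proves the second bound.

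Let $\chi$ be smooth, equal to $0$ near $p$ and to $1$ outside $K$. Set $\psi=\chi G_j$, extended by zero. Testing the equation of $G_j$ with $\chi^2G_j$ gives
\[
\int\bigl(|\nabla\psi|^2+J\psi^2\bigr)=\int G_j^2|\nabla\chi|^2\leq C.
\]
Testing \eqref{eq:log} for $u$ with $\psi^2$ and using Young's inequality gives
\[
\int\psi^2|\nabla\log u|^2\leq\int\bigl(4|\nabla\psi|^2+2J\psi^2\bigr)\leq C.
\]
The remaining two bounds follow from Fatou's lemma.
\end{proof}

\section{A sharp gradient estimate}\label{sec:gradient}

In dimension four, a trace-free symmetric tensor $A$ satisfies
\begin{equation}\label{eq:tracefree}
|A(X,X)|\leq\frac{\sqrt3}2|A||X|^2.
\end{equation}

\begin{lemma}\label{lem:bochner}
Let $f>0$ solve $Lf=0$ on an open set, and let $\lambda>1$. Put $\phi=\log f$, $y=|\nabla\phi|^2$ and $v=y-\lambda J$. Then
\begin{equation}\label{eq:bochner}
\frac\lambda2\Delta v+\ip{\nabla\phi}{\nabla v}\geq\Bigl(1-\frac1\lambda\Bigr)yv-\frac34v^2.
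\end{equation}
\end{lemma}

\begin{proof}
With $m=1-1/\lambda$, equation \eqref{eq:log} reads $\Delta\phi=-my-v/\lambda$. Bochner's formula therefore gives
\[
\frac12\Delta v+\frac1\lambda\ip{\nabla\phi}{\nabla v}
=\Bigl[|\nabla^2\phi|^2-2m\nabla^2\phi(\nabla\phi,\nabla\phi)\Bigr]
+\Bigl[\Ric_g(\nabla\phi,\nabla\phi)-\frac\lambda2\Delta J\Bigr].
\]
Completing the square and bounding it below by its trace, we see that the first bracket is
\[
|\nabla^2\phi-m\,\ud\phi\otimes\ud\phi|^2-m^2y^2
\geq\frac14\Bigl(2my+\frac v\lambda\Bigr)^2-m^2y^2\geq\frac{myv}\lambda.
\]
By \eqref{eq:QJ}, \eqref{eq:tracefree} and $Q\geq0$, the second bracket is at least
\[
\frac\lambda4|E|^2-\frac{\sqrt3}2|E|y+\frac32Jy-\frac{3\lambda}4J^2
\geq-\frac{3y^2}{4\lambda}+\frac32Jy-\frac{3\lambda}4J^2=-\frac{3v^2}{4\lambda}.\qedhere
\]
\end{proof}

The next lemma is a maximum principle at infinity. Because of the weight $U$, it requires no information on volume growth.

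\begin{lemma}\label{lem:liouville}
Let $D\subset M$ be open. Let $v,y$ be smooth near $\overline D$, with $0<v\leq y$ in $D$ and $v=0$ on $\partial D$. Suppose that $\int_DyU^2<\infty$, and that for some constants $c_0,C_0>0$,
\begin{equation}\label{eq:hyp}
\Delta v\geq c_0yv-C_0\sqrt y\,|\nabla v|,\qquad|\nabla\log U|\leq C_0\sqrt y\qquad\text{in }D.
\end{equation}
Then $D$ is empty.
\end{lemma}

\begin{proof}
By completeness, there is a compactly supported Lipschitz function $0\leq\chi\leq1$ with $\chi=1$ on $B_g(p,r)$ and $|\nabla\chi|\leq1/r$. Fix an integer $k\geq2$ with $9C_0^2\leq c_0(k-1)$, and put $\omega=\chi^{2k}U^2$. Multiply the first inequality in \eqref{eq:hyp} by $v^{k-1}\omega$ and integrate by parts. With all integrals taken over $D\cap\{\chi>0\}$, we obtain
\begin{align*}
c_0\int yv^k\omega
&\leq\int\Bigl[-(k-1)v^{k-2}|\nabla v|^2
+v^{k-1}|\nabla v|\Bigl(3C_0\sqrt y+\frac{2k}{r\chi}\Bigr)\Bigr]\omega\\
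&\leq\frac1{2(k-1)}\int\Bigl(9C_0^2y+\frac{4k^2}{r^2\chi^2}\Bigr)v^k\omega.
\end{align*}
The term with $9C_0^2y$ is absorbed on the left. In the other term we use $v^k\leq yv^{k-1}$. For the finite measure $\ud\nu=yU^2\dmu$ on $D$, the result is
\[
\int_D(\chi^2v)^k\,\ud\nu\leq\frac C{r^2}\int_D(\chi^2v)^{k-1}\,\ud\nu.
\]
H\"older's inequality now gives $\int_D(\chi^2v)^k\,\ud\nu\leq C^kr^{-2k}\nu(D)$. Letting $r\to\infty$, we find $\int_Dv^k\,\ud\nu=0$, so $D$ is empty.
\end{proof}

\begin{proposition}\label{prop:gradient}
We have $|\nabla\log U|^2\leq CJ$ on $M$, and $|\nabla\log u|^2\leq J$ for every $u\in\PP(M)$.
\end{proposition}

\begin{proof}
Use the notation of Lemma \ref{lem:bochner}. Where $v>0$, the right side of \eqref{eq:bochner} equals $\kappa yv$, with
\[
\kappa=\frac14-\frac1\lambda+\frac{3\lambda J}{4y}.
\]
So the first condition in \eqref{eq:hyp} holds whenever $\kappa$ has a positive lower bound. This is always the case for $\lambda>4$.

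First take $f=G$. Choose $\lambda>4$ so large that $v<0$ on $\partial K$, and put $D=\{v>0\}\setminus K$. On $D$ we have $y=|\nabla\log U|^2$, so $yU^2=|\nabla U|^2$ is integrable. By Lemma \ref{lem:liouville}, $D$ is empty. This proves the first assertion.

Now take $f=u$ and $D=\{v>0\}$. On $D$ we have $|\nabla\log U|^2\leq CJ\leq Cy$, and $yU^2$ is integrable by Lemma \ref{lem:weight}. Lemma \ref{lem:liouville} with $\lambda=5$ shows that $\Lambda=\sup_My/J$ is finite. Suppose $\Lambda>1$. Then
\[
\kappa\geq\frac14-\frac1\lambda+\frac{3\lambda}{4\Lambda},
\]
and the right side tends to $1-1/\Lambda>0$ as $\lambda\to\Lambda$. Hence Lemma \ref{lem:liouville} applies for some $\lambda\in(1,\Lambda)$ and gives $y\leq\lambda J$ on $M$. This contradicts the definition of $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:decay}
$G(q)\to0$ as $q\to\infty$.
\end{corollary}

\begin{proof}
Along a curve of finite length in the metric $Jg$, the function $\log U$ is bounded by Proposition \ref{prop:gradient}. By \eqref{eq:U}, $J$ has a positive lower bound along the curve, so its $g$-length is finite as well. Thus $Jg$ is complete (compare \cite[Section 4]{JLW}). Hence there are compactly supported Lipschitz functions $0\leq\chi_r\leq1$ with $|\nabla\chi_r|\leq\sqrt J/r$ and $\chi_r\to1$ as $r\to\infty$.

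Suppose that $G(q_i)\geq c>0$ for some $q_i\to\infty$. A subsequence of $G_{q_i}/G_{q_i}(p)$ converges to some $u\in\PP(M)$, and $\int Ju\leq1/c$ by \eqref{eq:mass}. Since $\Delta u=Ju$ and $|\nabla u|\leq\sqrt J\,u$,
\[
\int\chi_rJu=-\int\ip{\nabla\chi_r}{\nabla u}\leq\frac1r\int Ju.
\]
Letting $r\to\infty$ gives $\int Ju=0$, which is absurd.
\end{proof}

\section{Two Hang-Yang-type identities}\label{sec:HY}

For a positive solution $f$ of $Lf=0$ on an open set $\Omega$, write
\[
E_f=\Ric_{f^2g},\qquad S_f=J+|\nabla\log f|^2,\qquad
\Delta_f=\Delta+2\ip{\nabla\log f}{\nabla\,\cdot\,}.
\]
The tensor $E_f$ is trace-free, the Laplacian of $f^2g$ is $f^{-2}\Delta_f$, and $\Delta_f\log f=S_f$ by \eqref{eq:log}. The following is a weak form of the local identity behind \eqref{eq:HY}.

\begin{lemma}\label{lem:identity}
For every $\zeta\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:identity}
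\int\zeta\Bigl(Q+\frac12|E_f|^2\Bigr)
=\int\bigl(-S_f\Delta_f\zeta+2E_f(\nabla\zeta,\nabla\log f)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The metric $h=f^2g$ is scalar-flat. Hence $Q_h=-\frac12|E_f|_h^2$ and $P_h=\Delta_h^2+2\operatorname{div}_h(E_f\nabla_h\,\cdot\,)$. The law \eqref{eq:law}, applied to $g=f^{-2}h$, gives
\[
\Bigl(Q+\frac12|E_f|^2\Bigr)\dmu=-P_h(\log f)\,\ud\mu_h.
\]
Multiply by $\zeta$, integrate by parts with respect to $h$, and use $\ud\mu_h=f^4\dmu$.
\end{proof}

Set $w=-\log G$ and $S=S_G=J+|\nabla w|^2$. Then $w\to-\infty$ at $p$, and $w\to+\infty$ at infinity by Corollary \ref{cor:decay}. So functions of $w$ can serve as cutoffs. By Proposition \ref{prop:gradient},
\begin{equation}\label{eq:S}
|\nabla w|^2\leq S\leq CJ\qquad\text{outside }K.
\end{equation}
Inside integrals over $M$, functions of one variable are evaluated at $w$.

\begin{lemma}\label{lem:green-identity}
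Let $\eta\geq0$ be a smooth function on $\mr$ that vanishes near $+\infty$. Suppose that $\eta-1$, $\eta'$ and $\eta''$ are $O(e^\tau)$ as $\tau\to-\infty$. Then
\begin{equation}\label{eq:green-identity}
\int\eta\Bigl(Q+\frac12|E_G|^2\Bigr)
=16\pi^2+\int\bigl(\eta'S^2-\eta''S|\nabla w|^2-2\eta'E_G(\nabla w,\nabla w)\bigr),
\end{equation}
and both integrals converge absolutely.
\end{lemma}

\begin{proof}
Let $F[\eta]$ be the integrand on the right. Since $\Delta_Gw=-S$, it is the integrand on the right of \eqref{eq:identity} for $f=G$ and $\zeta=\eta(w)$. Fix a smooth nondecreasing function $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Apply \eqref{eq:identity} on $M\setminus\{p\}$ to $\eta_s(w)$, where $\eta_s(\tau)=\eta(\tau)\vartheta(\tau+s)$, and let $s\to\infty$.

The left side converges monotonically. With $r=d_g(p,\cdot)$, \eqref{eq:pole} gives $S=O(r^{-2})$ near $p$. It also gives $|E_G|=o(r^{-2})$, because $|z|^{-4}|\ud z|^2$ is flat. Hence $F[\eta]=O(r^{-2})$ is integrable, and the contribution of $\{w\geq1-s\}$ to $\int F[\eta_s]$ tends to $\int F[\eta]$.

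On the remaining region $\{-s\leq w\leq1-s\}$, use the coordinates $z\mapsto\exp_p(e^{-s/2}z)$. In them $w+s$ converges in $C^2$ to $w_0=\log(4\pi^2|z|^2)$. So the contribution of this region tends to
\[
\int_{\mr^4}(\vartheta'-\vartheta'')(w_0)\frac{16}{|z|^4}\,\ud z
=16\pi^2\int_\mr(\vartheta'-\vartheta'')\,\ud\tau=16\pi^2.\qedhere
\]
\end{proof}

The next estimate is contained in \cite[Theorem 5.3]{Li}. We use the same test function, which is easy to justify thanks to \eqref{eq:S}.

\begin{lemma}\label{lem:slab}
For $T\geq1$, the set $A_T=\{T\leq w\leq2T\}$ satisfies $\int_{A_T}J^2\leq CT$.
\end{lemma}

\begin{proof}
Suppose that $\eta=\xi^2$ is as in Lemma \ref{lem:green-identity}, with $\xi$ smooth. By \eqref{eq:tracefree},
\[
-2\eta'E_G(\nabla w,\nabla w)\leq\frac12\xi^2|E_G|^2+6\xi'^2|\nabla w|^4.
\]
Since $Q\geq0$, the identity \eqref{eq:green-identity} implies
\begin{equation}\label{eq:xi}
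\int\Bigl(-\xi\xi'S^2+(\xi\xi''+\xi'^2)S|\nabla w|^2-3\xi'^2|\nabla w|^4\Bigr)\leq8\pi^2.
\end{equation}
Fix $t\in\mr$. Then \eqref{eq:xi} also holds for $\xi(\tau)=(1+e^{\tau-t})^{-1}$. Indeed, apply it to $\xi(\tau)(1-\vartheta(\tau-s))$ and let $s\to\infty$. These functions and their first two derivatives are $O(e^{-\tau})$ uniformly in $s$. By \eqref{eq:S}, the integrands are dominated outside $K$ by a multiple of $J^2G^2$, which is integrable there by \eqref{eq:U}.

With $\theta=1-\xi$, we have $\xi'=-\theta\xi$ and $\xi\xi''+\xi'^2=\theta(3\theta-1)\xi^2$. So the integrand in \eqref{eq:xi} equals
\[
\theta\xi^2\bigl(S-|\nabla w|^2\bigr)\bigl(S+3\theta|\nabla w|^2\bigr)\geq\theta\xi^2J^2.
\]
On $\{t\leq w\leq t+1\}$, the factor $\theta\xi^2$ has a positive lower bound independent of $t$. Thus $\int_{\{t\leq w\leq t+1\}}J^2\leq C$ for all $t$, and the lemma follows by summation.
\end{proof}

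Define $\eta_T(\tau)=\bigl(1-\vartheta(\tau/T-1)\bigr)^2$. The functions $\eta_T(w)$ belong to $C_c^\infty(M)$ and tend to $1$ as $T\to\infty$. Their derivatives are supported in $A_T$, which is disjoint from $K$ for large $T$, and
\begin{equation}\label{eq:eta}
-\frac CT\sqrt{\eta_T}\leq\eta_T'\leq0,\qquad|\eta_T''|\leq\frac C{T^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:key}]
The estimate \eqref{eq:gradient} is part of Proposition \ref{prop:gradient}. We claim that it implies
\begin{equation}\label{eq:pointwise}
S_u\,\Delta_uw\leq S^2\qquad\text{on }M\setminus\{p\}.
\end{equation}
This is clear where $\Delta_uw\leq0$. At any other point put $a=|\nabla w|$ and $b=\sqrt J$. By \eqref{eq:gradient} and \eqref{eq:log},
\[
S_u\leq2b^2,\qquad\Delta_uw=a^2-b^2+2\ip{\nabla\log u}{\nabla w}\leq a^2-b^2+2ab.
\]
The claim follows from
\[
(a^2+b^2)^2-2b^2(a^2-b^2+2ab)=(a-b)^2(a^2+2ab+3b^2)\geq0.
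\]

Now add \eqref{eq:green-identity} with $\eta=\eta_T$ to \eqref{eq:identity} with $f=u$ and $\zeta=\eta_T(w)$. For the finite number
\[
X_T=\int\eta_T\Bigl(2Q+\frac12|E_G|^2+\frac12|E_u|^2\Bigr)
\]
this gives
\begin{align*}
X_T=16\pi^2&+\int\eta_T'\bigl(S^2-S_u\Delta_uw\bigr)-\int\eta_T''(S+S_u)|\nabla w|^2\\
&+2\int\eta_T'\bigl(E_u(\nabla w,\nabla\log u)-E_G(\nabla w,\nabla w)\bigr).
\end{align*}
The first integral is nonpositive by \eqref{eq:pointwise}. For large $T$, both $S$ and $S_u$ are at most $CJ$ on $A_T$. By \eqref{eq:eta}, the Cauchy-Schwarz inequality and Lemma \ref{lem:slab},
\[
X_T\leq16\pi^2+\frac C{T^2}\int_{A_T}J^2+\frac CT\Bigl(X_T\int_{A_T}J^2\Bigr)^{1/2}
\leq16\pi^2+\frac CT+C\sqrt{\frac{X_T}T}.
\]
Hence $\limsup_{T\to\infty}X_T\leq16\pi^2$, and Fatou's lemma gives \eqref{eq:key}.
\end{proof}

\section{The fundamental group}\label{sec:pi1}

\begin{proposition}\label{prop:pi1}
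The group $\pi_1(M)$ is finite, and \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
The universal cover $\widetilde M$ is again open, with $Q\geq0$ and $J>0$. Choose $u\in\PP(M)$ and lift it to $\widetilde M$. Theorem \ref{thm:key} gives
\begin{equation}\label{eq:cover}
\int_{\widetilde M}\Bigl(Q+\frac14|E_u|^2\Bigr)\leq8\pi^2.
\end{equation}
If $\pi_1(M)$ is finite, this implies \eqref{eq:main}.

Suppose that $\pi_1(M)$ is infinite. Then a continuous integrable function on $\widetilde M$ that is invariant under deck transformations must vanish. So $Q\equiv0$ and $E_u\equiv0$ by \eqref{eq:cover}, and \eqref{eq:identity} becomes
\begin{equation}\label{eq:zero}
\int_{\widetilde M}S_u\Delta_u\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(\widetilde M).
\end{equation}
The function $\beta=u/(1+u)$ takes values in $(0,1)$. It satisfies $\nabla\beta=\beta(1-\beta)\nabla\log u$, so $|\nabla\beta|\leq\sqrt J$ and
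\[
\Delta_u\beta=\beta(1-\beta)\bigl(S_u+(1-2\beta)|\nabla\log u|^2\bigr)\geq\beta(1-\beta)J.
\]
Let $\psi=\eta_T(w)$, where $w$ is built from a Green function of $\widetilde M$ and $T$ is large. By \eqref{eq:gradient}, \eqref{eq:S} and \eqref{eq:eta}, we have $|\nabla\psi|\leq C\sqrt J/T$ and $|\Delta_u\psi|\leq CJ/T$ on $A_T$. Take $\zeta=\beta\psi$ in \eqref{eq:zero}. Since $J\leq S_u\leq2J$, Lemma \ref{lem:slab} gives
\begin{align*}
\int_{\widetilde M}\psi\,\beta(1-\beta)J^2
&\leq\int_{\widetilde M}\psi\,S_u\Delta_u\beta
=-\int_{\widetilde M}S_u\bigl(\beta\Delta_u\psi+2\ip{\nabla\beta}{\nabla\psi}\bigr)\\
&\leq\frac CT\int_{A_T}J^2\leq C.
\end{align*}
Letting $T\to\infty$, we see that the positive invariant function $\beta(1-\beta)J^2$ is integrable on $\widetilde M$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and examples}\label{sec:proof}

\begin{proposition}\label{prop:rigidity}
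Let $(N,g)$ be a simply connected open four-manifold with $Q\geq0$, $J>0$ and $\int_NQ=8\pi^2$. Then $(N,u^2g)$ is isometric to Euclidean $\mr^4$ for every $u\in\PP(N)$.
\end{proposition}

\begin{proof}
By \eqref{eq:key}, the metric $f^2g$ is Ricci-flat whenever $f\in\PP(N)$ or $f=G_p$ for some $p$. In particular $h=u^2g$ is Ricci-flat. For a positive function $F$, the trace-free Ricci tensor of $F^{-2}h$ is then the trace-free part of $2F^{-1}\nabla_h^2F$.

Apply this to $F=u/G_p$. We get $\nabla_h^2F=c\,h$ on $N\setminus\{p\}$ for some function $c$. Taking the divergence gives $\ud c=\ud\Delta_hF=4\,\ud c$, so $c$ is constant. By \eqref{eq:pole}, $F$ and $\ud F$ tend to zero at $p$. Integration along $h$-geodesics from $p$ shows that $F=\frac c2d_h(p,\cdot)^2$ near $p$, and thus $c>0$. Differentiating $\nabla_h^2F=c\,h$ gives $\mathrm{Rm}_h(\cdot,\cdot)\nabla_hF=0$. So $\mathrm{Rm}_h(\cdot,\cdot)\gamma'=0$ along every short geodesic $\gamma$ from $p$, and $\mathrm{Rm}_h$ vanishes at $p$ by continuity. Since $p$ is arbitrary, $h$ is flat.

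As $N$ is simply connected, there is a local isometry $\Phi:(N,h)\to\mr^4$. The function $F-\frac c2|\Phi-\Phi(p)|^2$ has zero Hessian on the connected set $N\setminus\{p\}$ and vanishes near $p$. Hence it vanishes identically. Since $F>0$ there, $\Phi(q)\neq\Phi(p)$ for $q\neq p$. This holds for every $p$, so $\Phi$ is injective.

Suppose that $\Phi$ omits a point $x_0$. Then $V=1+|\Phi-x_0|^{-2}$ is positive and $h$-harmonic on $N$, so $uV\in\PP(N)$. Therefore $V^2h$ is Ricci-flat, and the Hessian of $1/V$ is pointwise a multiple of $h$. But the Euclidean Hessian of $|x|^2/(1+|x|^2)$ is not a multiple of the identity at any $x\neq0$. So $\Phi$ is surjective, and hence an isometry.
\end{proof}

We now quote the two facts about conformal metrics on $\mr^4$ that we need. The $Q$-curvature in both sources is half of \eqref{eq:Q}.

\begin{theorem}\label{thm:iso}
Let $g=e^{2\sigma}|\ud x|^2$ be a complete metric on $\mr^4$ with $Q_g\in L^1(\mr^4,g)$. Call $g$ normal if
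\[
\sigma(x)=\frac1{8\pi^2}\int_{\mr^4}\log\frac{|z|}{|x-z|}\,Q_g(z)\dmu(z)+\mathrm{const}.
\]
\begin{enumerate}
\item \textup{(Chang-Qing-Yang \cite{CQY})} If $R_g\geq0$, then $g$ is normal, and the Euclidean balls $B_r$ about the origin satisfy
\[
1-\frac1{8\pi^2}\int_{\mr^4}Q_g\dmu
=\lim_{r\to\infty}\frac{\Vol_g(\partial B_r)^{4/3}}{4(2\pi^2)^{1/3}\Vol_g(B_r)}.
\]
\item \textup{(Wang \cite[Theorem 1.1]{Wang})} If $g$ is normal and $\int_{\mr^4}Q_g\dmu<8\pi^2$, then $I_g>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with an observation of Gursky-Malchiodi \cite{GM}. Since $J\geq0$ and $\Delta J\leq\frac32J^2$, the strong maximum principle gives $J>0$ or $J\equiv0$. In the second case \eqref{eq:QJ} forces $E\equiv0$, so $g$ is Ricci-flat, which is excluded. Thus $J>0$. By Proposition \ref{prop:pi1}, $\pi_1(M)$ is finite and \eqref{eq:main} holds. In particular $Q$ is integrable.

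Assume that equality holds in \eqref{eq:main}, so that $\int_{\widetilde M}Q=8\pi^2$. Lift some $u\in\PP(M)$ to $\widetilde M$. By Proposition \ref{prop:rigidity}, $(\widetilde M,u^2g)$ is Euclidean space. The finite deck group acts on it freely by isometries and fixes the barycenter of any orbit, so this group is trivial. Therefore $(M,g)$ is isometric to $(\mr^4,u^{-2}|\ud x|^2)$ and has total $Q$-curvature $8\pi^2$. Theorem \ref{thm:iso}(1) gives $I_g=0$.

Conversely, let $(M,g)=(\mr^4,e^{2\sigma}|\ud x|^2)$ with $I_g=0$. We already know that $\int Q\leq8\pi^2$. So $g$ is normal by Theorem \ref{thm:iso}(1), and Theorem \ref{thm:iso}(2) rules out strict inequality.
\end{proof}

Both parts of Theorem \ref{thm:key} are sharp on the cylinder $\mr\times\ms^3$, where $J=1$ and $Q=0$. The solution $u=e^t$ gives equality in \eqref{eq:gradient}. For $u=\cosh t$ one finds $|E_u|^2=12\cosh^{-4}t$, so $\frac14\int|E_u|^2=8\pi^2$ and equality holds in \eqref{eq:key}.

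The metrics $g=(1+|x|^2)^{-\alpha}|\ud x|^2$ on $\mr^4$, with $0<\alpha\leq2$, show how the gradient estimate detects completeness. They have $Q>0$, $J>0$ and $\int Q=8\pi^2\alpha$, and $u=(1+|x|^2)^{\alpha/2}$ solves $Lu=0$. For this $u$, the estimate \eqref{eq:gradient} reads $\alpha|x|^2\leq2+|x|^2$. It holds everywhere exactly when $\alpha\leq1$, which is also the condition for $g$ to be complete.

\end{document}
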